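\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gp}{\widetilde{\mathfrak{g}}_+}
\newcommand{\Gp}{\widetilde{G}_+}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}

\title{The Cyclotomic Gaudin Multiform from Cauchy's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caudrelier, Singh and Vicedo that the
cyclotomic Gaudin hierarchy is described by a Lagrangian multiform. An
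equivariant Cauchy formula yields a single identity for the first variation of
the Lagrangian coefficients. When the variation is a Cauchy kernel, this identity
gives the Lax equations. When it is a time derivative, it gives the closure
relation. The proof needs no Lie dialgebra, Yang--Baxter equation or Poisson
bracket, and it applies to poles of any order.

\medskip\noindent
\emph{Key words:} Lagrangian multiforms; Gaudin models; Lax equations; Cauchy kernel

\noindent
\emph{2020 Mathematics Subject Classification:} 17B80; 37J35; 70H06
\end{abstract}

\section{Introduction}

Lagrangian multiforms, introduced by Lobb and Nijhoff \cite{LN}, assign one
variational principle to all the flows of an integrable hierarchy. In finite
dimensions the multiform is a $1$-form $\Lag=\sum_a\Lag_a\,\dd t_a$, whose
coefficients depend on coordinates $q$ and their first derivatives $\partial_bq$
in the times $t_b$. Its multi-time Euler--Lagrange equations \cite{Su} consist of
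the ordinary equations
\begin{equation}\label{EL}
 \frac{\partial\Lag_a}{\partial q}
 -\partial_a\frac{\partial\Lag_a}{\partial(\partial_aq)}=0
\end{equation}
and the corner equations
\begin{equation}\label{corner}
 \frac{\partial\Lag_a}{\partial(\partial_bq)}=0,\qquad
 \frac{\partial\Lag_a}{\partial(\partial_aq)}
 =\frac{\partial\Lag_b}{\partial(\partial_bq)},\qquad a\neq b.
\end{equation}
Their solutions are further required to satisfy the closure relation
\begin{equation}\label{closure}
 \partial_b\Lag_a-\partial_a\Lag_b=0 .
\end{equation}

Cyclotomic Gaudin models \cite{Sk,VY} have a rational Lax matrix which is
equivariant under a finite group of rotations of the spectral parameter.
Caudrelier, Singh and Vicedo \cite[Theorem~3.6]{CSV} found a multiform for these
models; see also \cite{Si}. They first place the model in a Lie dialgebra. This
requires the nondegeneracy of a pairing of twisted loop spaces, a decomposition
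of each of these spaces, an equivariant strong residue theorem, a description of
coadjoint orbits, and the projection of the gradients of the Hamiltonians
\cite[Sections~3.1--3.3]{CSV}. They then apply the general theorem of
Caudrelier, Dell'Atti and Singh \cite[Section~3]{CDS}. The later symplectic
treatment of Caudrelier and Harland \cite{CH} shortens the variational part of
the argument, but takes as input a symplectic form and Hamiltonians in
involution. The non-cyclotomic multiform has also been derived from gauge theory
\cite{CHSV}.

Our aim is to prove the theorem of \cite{CSV} without these steps. The proof
consists of the identity
\begin{equation*}
 \delta\Lag_a=\partial_a\langle L,\xi\rangle
 -\langle\partial_aL+[h_a,L],\xi\rangle,\qquad \xi=\delta\varphi\,\varphi^{-1},
\end{equation*}
where $\varphi$ is the field and $L$ its Lax matrix, and of two choices of
$\delta$. Pairing with a Cauchy kernel evaluates a rational matrix at a point.
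We use this fact once to vary the Hamiltonians, and once to read off the Lax
equations. Closure is the case $\delta=\partial_b$. The only result quoted in
the proof is that the residues of a rational $1$-form on $\CC P^1$ sum to zero.

Several of the ingredients are due to others. The Lagrangian and the pairing are
those of \cite{CSV}. Our kernel is the cyclotomic $r$-matrix, and
Lemma~\ref{cauchy} is related to \cite[Proposition~3.3]{CSV} and to the easy half
of the equivariant residue theorem of \cite{VY}. Evaluating an invariant of $L$
at an auxiliary point is a classical device \cite[Chapter~3]{BBT}, and generating
parameters are used for field-theoretic multiforms in \cite{CStV}. The closest
calculation is that of Vicedo and Winstone \cite[Section~2.4]{VW}, who vary an
action with such a potential for a single time, simple poles and no
equivariance. The link between closure and the mutual conservation of the
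Hamiltonians goes back to Suris \cite{Su}; see also \cite{CDS,CH}.

Section~\ref{sec:orbit} defines the orbit and varies the kinetic term.
Section~\ref{sec:gaudin} varies the Hamiltonians and proves the theorem.
Section~\ref{sec:toda} illustrates the formulas with the periodic Toda chain, and
Section~\ref{sec:conclusion} concludes.

\section{Kinetic term on an orbit of rational matrices}\label{sec:orbit}

Let $\g$ be a complex matrix Lie algebra, with group $G$, on which the form
$\Tr(XY)$ is nondegenerate. Let $\sigma$ be an automorphism of $\g$ of order $T$
preserving this form. Fix a primitive $T$-th root of unity $\omega$, generating
a group $\Gamma$, and points $\zeta_1,\dots,\zeta_N\in\CC^\times$ with disjoint
$\Gamma$-orbits. Put
\[
 \zeta_0=0,\qquad \zeta_\infty=\infty,\qquad S=\{0,1,\dots,N,\infty\},\qquad
 D'=\bigcup_{r\in S}\Gamma\zeta_r,\qquad c_r=|\Gamma\zeta_r|.
\]
Thus $c_0=c_\infty=1$, and $c_r=T$ otherwise.

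A \emph{tuple} $Y=(Y_r)_{r\in S}$ consists of one $\g$-valued formal Laurent
series at each $\zeta_r$. A rational function of $\lambda$ is identified with the
tuple of its expansions. We write $Y_r^-$ for the principal part at $\zeta_r$; at
infinity this means the polynomial part, constant term included. A tuple is
\emph{regular} if all its principal parts vanish. The pairing
\begin{equation*}
 \langle Y,X\rangle=\sum_{r\in S}c_r\Res_{\lambda=\zeta_r}\Tr(Y_rX_r)\,\dd\lambda
\end{equation*}
is invariant under the componentwise bracket, and is zero when both tuples are
regular.

A rational function $F$ has \emph{weight} $j$ if
$\sigma F(\lambda)=\omega^jF(\omega\lambda)$. A tuple has weight $j$ if its
components at $0$ and $\infty$ satisfy this relation. We use two spaces:
\begin{itemize}\itemsep=0pt
 \item $\Omega$, the $\g$-valued rational functions of weight $1$ with poles
 only in $D'$;
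 \item $\gp$, the Lie algebra of regular tuples of weight $0$.
\end{itemize}
The field $\varphi=(\varphi_r)_{r\in S}$ takes values in the group $\Gp$ of
$\gp$. Its components are $G$-valued Taylor series, equivariant at $0$ and
$\infty$, with $\varphi_\infty=1+O(\lambda^{-1})$. Conjugation by $\varphi$
preserves weights.

Fix $\Lambda\in\Omega$. The \emph{Lax matrix} of $\varphi$ is the element
$L\in\Omega$ for which $L-\varphi\Lambda\varphi^{-1}$ is regular. It is unique by
Liouville's theorem, and is given by
\begin{equation*}
 L(\lambda)=\sum_{r\in S}\frac{c_r}{T}\sum_{k=0}^{T-1}\omega^{-k}\sigma^k
 \bigl(\varphi_r\Lambda\varphi_r^{-1}\bigr)^-\bigl(\omega^{-k}\lambda\bigr).
\end{equation*}
These matrices form the orbit $\mathcal O_\Lambda$. Only finitely many Taylor
coefficients of $\varphi$ enter $L$ and the Lagrangians below. We may therefore
truncate the series and regard $\Gp$ as a finite-dimensional Lie group.

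For a field $\varphi(t)$ and a variation $\delta$ of it, set
\[
 \xi=\delta\varphi\,\varphi^{-1},\qquad \eta_a=\partial_a\varphi\,\varphi^{-1}.
\]
Both lie in $\gp$, and $\xi$ can be any $\gp$-valued function of the times. The
kinetic term is $\langle L,\eta_a\rangle$.

\begin{Lemma}\label{kinetic}
The tuple $\delta L-[\xi,L]$ is regular, and
\begin{align}
 \langle\delta L,\eta\rangle&=\langle[L,\eta],\xi\rangle
 \qquad\text{for all }\eta\in\gp,\label{dL}\\
 \delta\langle L,\eta_a\rangle&=\langle L,\partial_a\xi\rangle.\label{dK}
\end{align}
\end{Lemma}

\begin{proof}
Write $L=\varphi\Lambda\varphi^{-1}+\rho$ with $\rho$ regular. Then
$\delta L-[\xi,L]=\delta\rho-[\xi,\rho]$ is regular. Hence
$\langle\delta L,\eta\rangle=\langle[\xi,L],\eta\rangle
=\langle[L,\eta],\xi\rangle$. Since $\delta\eta_a=\partial_a\xi+[\xi,\eta_a]$,
invariance of the pairing gives
\[
 \delta\langle L,\eta_a\rangle
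 =\langle[\xi,L],\eta_a\rangle+\langle L,[\xi,\eta_a]\rangle
 +\langle L,\partial_a\xi\rangle=\langle L,\partial_a\xi\rangle.\qedhere
\]
\end{proof}

\section{Cyclotomic Gaudin hierarchy}\label{sec:gaudin}

\subsection{Cauchy kernel}

For $\mu\notin D'$ and $X\in\g$, define
\begin{equation*}
 (K_\mu X)(\lambda)=\frac1T\sum_{k=0}^{T-1}\frac{\sigma^kX}{\mu-\omega^{-k}\lambda}.
\end{equation*}
This function has weight $0$, vanishes at infinity, and has at most simple poles
on $\Gamma\mu$ and no others. In particular, $K_\mu X\in\gp$. Its residue at
$\lambda=\mu$ is $-X/T$.

\begin{Lemma}\label{cauchy}
For every $E\in\Omega$ we have $\langle E,K_\mu X\rangle=\Tr(E(\mu)X)$.
\end{Lemma}

\begin{proof}
Because $\sigma$ preserves the trace form, the rational $1$-form
$\Tr(E\,K_\mu X)\,\dd\lambda$ is invariant under $\lambda\mapsto\omega\lambda$.
Its residues are thus constant on $\Gamma$-orbits. Those on $D'$ add up to
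$\langle E,K_\mu X\rangle$, and the $T$ residues on $\Gamma\mu$ add up to
$-\Tr(E(\mu)X)$. The total is zero.
\end{proof}

\subsection{Lax matrix}

The element $\Lambda\in\Omega$ is arbitrary in what follows, except in
part~(iv) of Theorem~\ref{main}. That part concerns the case treated in
\cite[Theorem~3.6]{CSV}, namely
\begin{equation}\label{special}
 \Lambda(\lambda)=\frac{\Lambda_0^{(0)}}{\lambda}+\frac{\Lambda_0^{(1)}}{\lambda^2}
 +\frac1T\sum_{s=1}^N\sum_{k=0}^{T-1}\frac{\sigma^k\Lambda_s}{\lambda-\omega^k\zeta_s}
 +\Lambda_\infty .
\end{equation}
Write
\[
 \varphi_0=\bigl(1+u\lambda+O(\lambda^2)\bigr)\phi_0,\qquad
 \varphi_s=\phi_s+O(\lambda-\zeta_s),\qquad
 \varphi_\infty=1+v\lambda^{-1}+O(\lambda^{-2}).
\]
In the notation of \cite{CSV}, $\phi_0=\phi_0^{(0)}$, $u\phi_0=\phi_0^{(1)}$ and
$v=\phi_\infty^{(1)}$. Taking principal parts shows that $L$ has the form
\eqref{special}, with coefficients
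\begin{equation*}
 A_0^{(0)}=\phi_0\Lambda_0^{(0)}\phi_0^{-1}+\bigl[u,A_0^{(1)}\bigr],\quad
 A_0^{(1)}=\phi_0\Lambda_0^{(1)}\phi_0^{-1},\quad
 A_s=\phi_s\Lambda_s\phi_s^{-1},\quad A_\infty=\Lambda_\infty .
\end{equation*}

\subsection{Lax equations}

The times are labelled by pairs $a=(p,r)$ with $p\geq1$ and $r\in S$. Let
$B_p(\mu)\in\g$ be the orthogonal projection of $L(\mu)^p$, so that
$\Tr(B_pX)=\Tr(L^pX)$ for all $X\in\g$. It commutes with $L(\mu)$, since
\[
 \Tr([B_p,L]X)=\Tr(B_p[L,X])=\Tr(L^p[L,X])=0\qquad\text{for all }X\in\g.
\]
For $a=(p,r)$ and $\lambda\notin D'$, define
\begin{align}
 H_a&=\frac{c_r}{p+1}\Res_{\mu=\zeta_r}\mu^p\Tr L(\mu)^{p+1}\,\dd\mu,\label{H}\\
 h_a(\lambda)&=-c_r\Res_{\mu=\zeta_r}\mu^p\bigl(K_\mu B_p(\mu)\bigr)(\lambda)\,\dd\mu .
 \label{h}
\end{align}
The hierarchy consists of the Lax equations
\begin{equation}\label{lax}
 \partial_aL=-[h_a,L].
\end{equation}

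\begin{Remark}
The $H_a$ are the Hamiltonians of \cite[Section~3.3]{CSV}, and $h_a$ is the
matrix $h_r^{(p)}$ used there. Indeed, at every $\zeta_r$, including infinity,
$F^-_r(\lambda)=\Res_{\mu=\zeta_r}F(\mu)\,\dd\mu/(\lambda-\mu)$. So \eqref{h} reads
\[
 h_a(\lambda)=\frac{c_r}{T}\sum_{k=0}^{T-1}\sigma^k
 (\lambda^pB_p)_r^-\bigl(\omega^{-k}\lambda\bigr).
\]
This is the rational function of weight $0$ with the same principal parts as the
gradient of $H_a$: that gradient has the single component $\lambda^pB_p$ at
$\zeta_r$, averaged over $\Gamma$ if $r\in\{0,\infty\}$. In \cite{CSV} the
component is written as $\lambda^pL^p$. The projection and the average have no
effect whenever $\lambda^pL^p$ is $\g$-valued and of weight $0$, as it is for
$\g=\mathfrak{gl}_n$ and $\sigma$ inner.
\end{Remark}

\begin{Proposition}\label{potential}
We have $[h_a,L]\in\Omega$ and $\delta H_a=\langle[h_a,L],\xi\rangle$.
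\end{Proposition}

\begin{proof}
For $\mu\notin D'$, consider $W_\mu=[L,K_\mu B_p(\mu)]$, a rational function of
$\lambda$ of weight $1$. Its residue at $\lambda=\mu$ is
$-[L(\mu),B_p(\mu)]/T=0$. By equivariance it has no pole on $\Gamma\mu$, so
$W_\mu\in\Omega$. Lemma~\ref{cauchy} and \eqref{dL} give
\begin{equation}\label{generating}
 \frac{\delta\Tr L(\mu)^{p+1}}{p+1}
 =\Tr\bigl(\delta L(\mu)B_p(\mu)\bigr)
 =\langle\delta L,K_\mu B_p(\mu)\rangle
 =\langle W_\mu,\xi\rangle .
\end{equation}
The poles of $W_\mu$ are no worse than those of $L$. Thus $\mu\mapsto W_\mu$ is a
rational map into a fixed finite-dimensional subspace of $\Omega$, and residues
in $\mu$ commute with linear maps on that subspace. Evaluating at any
$\lambda\notin D'$ and using \eqref{h}, we find
\begin{equation}\label{resW}
 c_r\Res_{\mu=\zeta_r}\mu^pW_\mu\,\dd\mu=[h_a,L],
\end{equation}
which therefore lies in $\Omega$. Now multiply \eqref{generating} by
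$c_r\mu^p\,\dd\mu$ and take the residue at $\zeta_r$.
\end{proof}

\subsection{Lagrangian multiform}

For any finite set of labels $a$, consider the $1$-form
\begin{equation}\label{Lag}
 \Lag=\sum_a\Lag_a\,\dd t_a,\qquad
 \Lag_a=\bigl\langle L,\partial_a\varphi\,\varphi^{-1}\bigr\rangle-H_a .
\end{equation}
This is the multiform of \cite{CSV}. The definition there starts with a second
field $\varphi_-$, rational and equivariant with poles in $D'$, but that field
drops out. It enters $L$ through the projection of
$\varphi_-\Lambda\varphi_-^{-1}\in\Omega$ along $\Omega$, which is zero. It enters
the kinetic term through $\langle L,\partial_a\varphi_-\varphi_-^{-1}\rangle$,
which is the sum of all the residues of a $\Gamma$-invariant rational $1$-form,
and so is zero too.

\begin{Theorem}\label{main}
Let $\Lambda\in\Omega$, and let $a,b\in\mathbb Z_{\geq1}\times S$.
\begin{enumerate}\itemsep=0pt
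 \item[\textup{(i)}] The $1$-form \eqref{Lag} satisfies the corner equations
 \eqref{corner} identically.
 \item[\textup{(ii)}] The Euler--Lagrange equations \eqref{EL} of $\Lag_a$ are
 equivalent to $\partial_aL=-[h_a,L]$.
 \item[\textup{(iii)}] The closure relation \eqref{closure} holds on solutions of
 \eqref{lax}.
 \item[\textup{(iv)}] If $\Lambda$ has the form \eqref{special}, then, up to
 adding an exact form to $\Lag$,
 \begin{equation}\label{explicit}
  \Lag_a=\sum_{s=1}^N\Tr\bigl(A_s\,\partial_a\phi_s\,\phi_s^{-1}\bigr)
  +\Tr\bigl(A_0^{(0)}\partial_a\phi_0\,\phi_0^{-1}\bigr)-H_a ,
 \end{equation}
 and \textup{(i)--(iii)} hold for these coefficients as well.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) We have $\Lag_a=\theta(\partial_a\varphi)-H_a$, where
$\theta=\langle L,\dd\varphi\,\varphi^{-1}\rangle$ is a $1$-form on $\Gp$. So
$\Lag_a$ contains no velocity other than $\partial_a\varphi$, and the conjugate
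momentum is $\theta$ for every $a$.

(ii) Put $E_a=\partial_aL+[h_a,L]\in\Omega$. By \eqref{dK} and
Proposition~\ref{potential},
\begin{equation}\label{master}
 \delta\Lag_a=\partial_a\langle L,\xi\rangle-\langle E_a,\xi\rangle .
\end{equation}
Hence the Euler--Lagrange equations say that $\langle E_a,\xi\rangle=0$ for all
$\xi\in\gp$. This holds if $E_a=0$. Conversely, take $\xi=K_\mu X$.
Lemma~\ref{cauchy} gives $\Tr(E_a(\mu)X)=0$ for all $X\in\g$ and $\mu\notin D'$,
so $E_a=0$.

(iii) Take $\delta=\partial_b$ in \eqref{master}, so that $\xi=\eta_b$ and
$\langle L,\xi\rangle=\Lag_b+H_b$. This gives
\[
 \partial_b\Lag_a-\partial_a\Lag_b=\partial_aH_b-\langle E_a,\eta_b\rangle .
\]
On a solution $E_a=0$. Moreover, the Lax equation conserves $\Tr L(\mu)^n$ for all
$n$ and $\mu$, so $\partial_aH_b=0$ by \eqref{H}.

(iv) We compute the residues in $\langle L,\eta_a\rangle$. For $1\leq s\leq N$,
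the point $\zeta_s$ contributes $\Tr(A_s\,\partial_a\phi_s\,\phi_s^{-1})$. With
$\gamma=\partial_a\phi_0\,\phi_0^{-1}$, the expansions of $\eta_a$ at $0$ and
$\infty$ are
\[
 \gamma+\lambda\bigl(\partial_au+[u,\gamma]\bigr)+O(\lambda^2)
 \qquad\text{and}\qquad \lambda^{-1}\partial_av+O(\lambda^{-2}).
\]
Since $\partial_aA_0^{(1)}=[\gamma,A_0^{(1)}]$, the origin contributes
$\Tr(A_0^{(0)}\gamma)+\partial_a\Tr(A_0^{(1)}u)$. Since $A_\infty$ is constant,
infinity contributes $-\partial_a\Tr(A_\infty v)$. Thus \eqref{Lag} and
\eqref{explicit} differ by the exact form\footnote{The total derivative at
infinity is recorded in \cite{CSV} with the potential
$\frac12\Tr(A_\infty v^2)$. It is discarded there too, so the discrepancy does not
affect the theorem.} $\dd\Tr(A_0^{(1)}u-A_\infty v)$. Adding an exact form changes
none of \eqref{EL}--\eqref{closure}.
\end{proof}

This completes the proof of \cite[Theorem~3.6]{CSV}. That proof did not use the
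compatibility of the flows, but the same identities imply it, by the usual
argument with Cartan's formula (compare \cite{CH}).

\begin{Proposition}
The vector fields \eqref{lax} are tangent to $\mathcal O_\Lambda$ and commute.
\end{Proposition}

\begin{proof}
Expand $K_\mu B_p(\mu)$ as a tuple in $\lambda$, and let $m_a\in\gp$ be obtained by
applying $c_r\Res_{\mu=\zeta_r}\mu^p(\,\cdot\,)\,\dd\mu$ to each coefficient. Then
$[m_a,L]=-[h_a,L]$ by \eqref{resW}. Let $V_a$ be the vector field
$\varphi\mapsto m_a\varphi$ on $\Gp$. By Lemma~\ref{kinetic}, $V_aL+[h_a,L]$ is a
regular element of $\Omega$, so it vanishes. This proves tangency.

Equation \eqref{dK} says that
$\iota_V\dd\theta=\langle VL,\dd\varphi\,\varphi^{-1}\rangle$ for any vector field
$V$. Hence $\iota_{V_a}\dd\theta=-\dd H_a$ by Proposition~\ref{potential}, and
$V_a$ preserves $\dd\theta$. As in (iii), $V_aH_b=0$. Therefore
$\iota_{[V_a,V_b]}\dd\theta=-\dd(V_aH_b)=0$, and Lemma~\ref{cauchy} gives
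$[V_a,V_b]L=0$.
\end{proof}

\section{A realisation: the periodic Toda chain}\label{sec:toda}

Following \cite[Section~4.1]{CSV}, take $N=0$, $\g=\mathfrak{gl}_T(\CC)$ and
$\sigma e_{ij}=\omega^{j-i}e_{ij}$, with matrix units $e_{ij}$ indexed modulo $T$.
Choose $\Lambda=\lambda^{-2}\sum_ie_{i+1,i}+\sum_ie_{i,i+1}$. Equivariance allows
us to write $\phi_0=\sum_i\mathrm e^{-q_i}e_{ii}$ and $u=\sum_iu_ie_{i,i+1}$. Then
\[
 A_0^{(1)}=\sum_ia_ie_{i+1,i},\qquad A_0^{(0)}=\sum_ip_ie_{ii},\qquad
 a_i=\mathrm e^{q_i-q_{i+1}},\qquad p_i=u_ia_i-u_{i-1}a_{i-1}.
\]
For the time labelled $(1,0)$, with derivative denoted by a dot, \eqref{explicit}
and \eqref{h} become
\[
 \Lag_{(1,0)}=-\sum_i\Bigl(p_i\dot q_i+\tfrac12p_i^2+a_i\Bigr),\qquad
 h_{(1,0)}=A_0^{(1)}/\lambda .
\]
The coefficients of $\lambda^{-1}$ and $\lambda^{-2}$ in \eqref{lax} are the Toda
equations $\dot p_i=a_i-a_{i-1}$ and $\dot a_i=(p_{i+1}-p_i)a_i$.

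\section{Conclusion}\label{sec:conclusion}

The Lax equations and the closure relation of the cyclotomic Gaudin multiform are
two specialisations of \eqref{master}. The cyclotomic symmetry is dealt with by
the averaged kernel of Lemma~\ref{cauchy}. All the Hamiltonians, including those
at the fixed points $0$ and $\infty$, are varied at once in \eqref{generating}.
The orders of the poles matter only for the explicit formula \eqref{explicit}, so
the proof also covers the higher multiplicities whose treatment is only indicated
in \cite{CSV}.

\end{document}
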